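\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Do}{\R^{2d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\res}{\mathsf{r}}

\title[Localisation of fuzzy Boltzmann equations]{Localisation of fuzzy Boltzmann equations: long-range interactions and the optimal rate}
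\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boltzmann equation, delocalised collision, non-cut-off kernel, weak--strong uniqueness}
\subjclass[2020]{35Q20, 82C40}

\begin{document}

\begin{abstract}
In a fuzzy Boltzmann equation, a spatial kernel couples the positions of colliding particles. Erbar and He proved that, under angular cut-off, solutions converge along a subsequence to a renormalised solution of the Boltzmann equation when this kernel concentrates. We extend the limit to hard and soft potentials without cut-off and to arbitrary even spatial kernels. We also show that, as long as the Boltzmann equation has a smooth solution, the error is bounded by the variance of the spatial kernel, and that this rate is optimal. The same estimate gives weak--strong uniqueness for renormalised solutions with defect measure.
\end{abstract}

\maketitle

\section{Introduction}

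In dimension $d\ge2$, the inhomogeneous Boltzmann equation for a density $f\geq0$ on $[0,T]\times\Do$ is
\begin{equation}\label{IBE}
\cT f=Q(f,f),\qquad \cT=\partial_t+v\cdot\nabla_x .
\end{equation}
The collision operator acts on the velocity variable by
\[
Q(f,G)=\int_{\R^d\times S^{d-1}}B(r,\theta)\big(f'G_*'-fG_*\big)\dd v_*\dd\omega .
\]
Here $r=|v-v_*|$, $\theta\in[0,\pi]$ is the angle between $v-v_*$ and $\omega$, and $f'=f(v')$, $G_*=G(v_*)$, $G'_*=G(v_*')$, with
\[
v'=\frac{v+v_*}2+\frac r2\omega,\qquad v_*'=\frac{v+v_*}2-\frac r2\omega .
\]
The model kernels are
\begin{equation}\label{model}
B=r^\gamma b(\theta),\qquad b(\theta)\sim\theta^{1-d-2s}\ \text{ as }\theta\to0,\qquad 0<s<1,
\end{equation}
with $b$ bounded away from $\theta=0$. They are not integrable over the sphere. Kernels which are integrable over the sphere are said to have angular cut-off.

For cut-off kernels, DiPerna and Lions \cite{DL89} constructed global renormalised solutions. Lions \cite{Lio94} proved their strong stability and a weak--strong uniqueness theorem. Without cut-off, Alexandre and Villani \cite{AV02} constructed renormalised solutions with a defect measure, building on \cite{Lio98,ADVW00}.

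\subsection{Fuzzy Boltzmann equation}
Let $\kappa$ be an even probability measure on $\R^d$. The fuzzy Boltzmann equation is
\begin{equation}\label{FBE}
\cT f=Q(f,\bar f),\qquad \bar f(t,x,v)=\int_{\R^d}f(t,x-y,v)\,\kappa(\mathrm dy).
\end{equation}
For $\kappa=\delta_0$ this is \eqref{IBE}. Erbar and He \cite{EH25} gave a variational characterisation of \eqref{FBE}. Related delocalised models go back to Morgenstern, Povzner and Enskog, and the passage from the Enskog equation to \eqref{IBE} was treated in \cite{AC90}.

The closest work to ours is \cite{EH25b}. There the collision kernel has angular cut-off and is bounded by $C\jb r^\mu$ with $\mu\in[0,1]$, and the spatial kernel is
\begin{equation}\label{kappa}
\kappa^\sigma(x)=c_d\,\sigma^{-d/2}\exp\big(-\jb{x/\sqrt\sigma}\big).
\end{equation}
Erbar and He show that, as $\sigma\to0$, a subsequence of solutions converges in $C([0,T];L^1)$ to a renormalised solution of \eqref{IBE}. No rate is given. For non-cut-off kernels, Duong, Golubkov and He \cite{DGH25} construct $\cH$-solutions of \eqref{FBE} and study the grazing limit, but they keep $\kappa$ fixed.

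\subsection{Main results}
We write $\|u\|_k=\int_{\Do}\jb v^k|u|\dd x\dd v$, with corresponding space $L^1_k$. The entropy is $\cH(f)=\int f\log f$. With $\cE(a,b)=(a-b)\log(a/b)$, its dissipation is $\cD(f)=\frac14\int e(f)\dd x\dd v$, where
\[
e(f)=\int B\,\cE\big(f(x,v')f(x-y,v_*'),\,f(x,v)f(x-y,v_*)\big)\,\kappa(\mathrm dy)\dd v_*\dd\omega .
\]
We shall refer to the bound
\begin{equation}\label{U}
\sup_{t\le T}\int_{\Do}(1+|x|^2+|v|^2+|\log f_t|)f_t+\int_0^T\cD(f_t)\dd t\le C_0,
\end{equation}
and to the energy and entropy inequalities, required for all $t\in[0,T]$,
\begin{equation}\label{EE}
\|f_t\|_2\le\|f_0\|_2,\qquad \cH(f_t)+\int_0^t\cD(f_\tau)\dd\tau\le\cH(f_0).
\end{equation}

Admissible collision kernels are defined in Assumption~\ref{CK}, which distinguishes a cut-off case (C) and a non-cut-off case (N). Case (N) contains \eqref{model} whenever $\gamma>-d$ and $\gamma+2s<2$. In dimension three this covers all inverse power laws decaying faster than the Coulomb law. By a \emph{solution} we mean a renormalised solution with defect measure, see Definition~\ref{def:sol}.

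\begin{theorem}\label{thm:main}
Let $B$ be admissible and satisfy {\rm(C)} or {\rm(N)}. Let $\kappa^\sigma$ be even probability measures converging narrowly to $\delta_0$ as $\sigma\to0$. Let $f^\sigma$ be solutions of \eqref{FBE} with spatial kernel $\kappa^\sigma$ and datum $f_0$, satisfying \eqref{U} uniformly in $\sigma$. In case {\rm(C)}, assume that they have no defect.

Then there is a solution $f$ of \eqref{IBE} with datum $f_0$ such that, along a subsequence,
\[
f^\sigma\to f\ \text{ in }L^\ell([0,T];L^1(\Do))\ \text{ for all }\ell<\infty,\qquad f^\sigma_t\rightharpoonup f_t\ \text{ in }L^1\text{ for all }t .
\]
In case {\rm(C)}, $f$ has no defect and the convergence holds in $C([0,T];L^1(\Do))$. Each inequality in \eqref{EE} that holds for the $f^\sigma$ also holds for $f$.
\end{theorem}

Case (C) contains the convergence theorem of \cite{EH25b}. Solutions satisfying all these hypotheses exist for every datum with finite mass, second moments and entropy (Theorem~\ref{thm:ex}). The collision kernel may also vary with $\sigma$ (Theorem~\ref{thm:seq}). In particular, one may remove the cut-off and localise the collisions simultaneously, at any relative speed.

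For the quantitative result, set
\[
[u]=\sup\ \jb v^{d+6}\sum_{|\alpha|\le2}|\partial_v^\alpha u| ,
\]
where the supremum is over all variables of $u$. We call $g\ge0$ \emph{regular} if $g\in C^1([0,T]\times\Do)\cap C([0,T];L^1_4)$, $\nabla_v^2g$ is continuous, and $[g]<\infty$.

\begin{theorem}\label{thm:rate}
Let $B$ be admissible and let $g$ be a regular function with $\cT g=Q(g,g)$.
\begin{enumerate}
\item Let $\kappa$ be any even probability measure, and let $f$ be any solution of \eqref{FBE} satisfying the energy inequality. Then, for all $t\in[0,T]$,
\begin{equation}\label{rate}
\|f_t-g_t\|_2\le e^{C[g]t}\Big(\|f_0-g_0\|_2+C[g]\int_0^t\|g_\tau-\bar g_\tau\|_4\dd\tau\Big),
\end{equation}
where $C$ depends only on $d$ and on the constants in Assumption~\ref{CK}.
\item If in addition $f_0=g_0$ and $\nabla_x^2g\in L^1([0,T];L^1_4)$, then
\[
\sup_{t\le T}\|f_t-g_t\|_2\le C(g,B,T)\int|y|^2\kappa(\mathrm dy).
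\]
For the kernels \eqref{kappa}, the error is therefore $O(\sigma)$.
\item This order is optimal for every admissible $B\not\equiv0$. There are $g$ as in {\rm(2)} and $c,t_0>0$ with the following property. If $f^\sigma$ are solutions for the kernels \eqref{kappa}, with datum $g_0$ and satisfying the energy inequality, then
\[
\liminf_{\sigma\to0}\sigma^{-1}\|f^\sigma_t-g_t\|_2\ge ct\qquad\text{for }0<t\le t_0.
\]
\end{enumerate}
\end{theorem}

No regularity, upper bound, or moment beyond the energy is assumed on $f$. For $\kappa=\delta_0$, estimate \eqref{rate} gives weak--strong uniqueness for renormalised solutions with defect measure. To our knowledge this is new without cut-off. For cut-off kernels, see \cite{Lio94} and, for hard potentials, \cite{HJKLP26}. Deng and Sakamoto \cite{DS26} prove uniqueness without cut-off under additional bounds on both solutions. For the Landau equation, see \cite{Wan26}.

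\begin{remark}
In case {\rm(N)} we do not prove that the defect measure vanishes for general data. The preprint \cite{LN26} states an existence theorem without defect for hard inverse power laws in $d=3$, which we do not use. We also do not prove that every $\cH$-solution in the sense of \cite{DGH25} satisfies Definition~\ref{def:sol}. Limits of cut-off approximations do, by Theorem~\ref{thm:seq}.
\end{remark}

The compactness proof adapts the methods of \cite{DL89,Lio94,Lio98,AV02}. Delocalisation raises a difficulty there: the entropy dissipation suggests working with $\sqrt{\bar f}$, for which no renormalised equation is at hand. We work with $\kappa*_x\sqrt f$ instead.

For Theorem~\ref{thm:rate} we show that $\min(f,g)$ is almost a supersolution of \eqref{FBE}. Inequalities of Kato and Kru\v zkov type are classical, and one-sided estimates combined with conservation laws were used for the homogeneous cut-off equation by Lu and Mouhot \cite{LM12}. Here we split the collisions at an angle inversely proportional to the speed of the collision partner. This lets the estimate close in the energy norm despite the angular singularity.

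Section~\ref{sec:pre} defines solutions and gives weak compactness. Section~\ref{sec:ave} treats velocity averages. Theorem~\ref{thm:main} is proved in Section~\ref{sec:strong}, and Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. The appendix constructs solutions.

\section{Solvability and compactness results}\label{sec:pre}

\subsection{Definition and properties of solutions}

\begin{assumption}\label{CK}
Let $0\le p<d$, $0\le q<2$, $0<s<1$ and $W=W(r)=r^{-p}+r^q$. The kernel $B$ is \emph{admissible} if $B=B_0+B_1$ with $B_i(r,\theta)\ge0$, where $B_1$ is locally Lipschitz in $r>0$, vanishes for $\theta>\pi/2$, and
\[
\int_{S^{d-1}}B_0\dd\omega\le C_BW,\qquad B_1+r|\partial_rB_1|\le C_B\jb r^{-2s}W\,\theta^{1-d-2s}.
\]
We distinguish the cases
\[
\text{\rm(C)}\quad B_1=0,\qquad\qquad\text{\rm(N)}\quad\int_{S^{d-1}}B\dd\omega=\infty\ \text{ for a.e. }r .
\]
\end{assumption}

We keep angles larger than $\pi/2$, because the usual symmetrisation of $B$ changes \eqref{FBE}. We write $V_R=\{|v|\le R\}$ and repeatedly use
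\begin{equation}\label{W}
\int_{\R^d}W(|v-v_*|)\jb v^{-d-2}\dd v\le C\jb{v_*}^q .
\end{equation}

Fix $v_*$ and put $\lambda=1/\cos(\theta/2)$. Let $M_\theta u$ be the mean of $u(v+r\tan(\theta/2)\mathsf e)$ over unit vectors $\mathsf e\perp v-v_*$. For a kernel $\Theta(r,\theta)\geq0$, define the following functions of $(v,v_*)$:
\begin{gather*}
A_\Theta=\int\Theta\dd\omega,\qquad \cK^+_\Theta u=\int\lambda^d\Theta(\lambda r,\theta)M_\theta u\dd\omega,\\
\cK_\Theta u=\cK^+_\Theta u-A_\Theta u,\qquad\cL_\Theta\varphi=\int\Theta\,(\varphi'-\varphi)\dd\omega .
\end{gather*}
For singular $\Theta$ and smooth $u,\varphi$, the last two are understood with the integration in $\theta$ performed last.

Let $\mathsf n$ and $\mathsf e$ be the unit vectors in the directions $(v-v_*)/r+\omega$ and $(v-v_*)/r-\omega$. Then
\[
v'-v_*=r\cos(\theta/2)\,\mathsf n,\qquad v-v'=r\sin(\theta/2)\,\mathsf e .
\]
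For fixed $\theta$, rotation invariance shows that $(\mathsf n,\mathsf e)$ is uniformly distributed among orthonormal pairs. Taking $r\cos(\theta/2)$ as the new radial variable gives the first of the Carleman-type identities
\begin{equation}\label{dual}
\int\varphi\,\cK_\Theta^+u\dd v=\iint\Theta\,u\,\varphi'\dd\omega\dd v,\qquad Q_\Theta^+(u,G)=\int G_*\,\cK_\Theta^+u\dd v_* .
\end{equation}
Here $Q_\Theta^+(u,G)=\int\Theta u'G_*'\dd v_*\dd\omega$. The second identity follows from the first by the pre-post-collisional change of variables. Thus $\cK_\Theta$ is the adjoint of $\cL_\Theta$, and $Q_\Theta(u,G)=\int G_*\cK_\Theta u\dd v_*$.

In $\cK$ and $\cL$ we also allow $\Theta$ to depend on the parameter $v_*$. In particular, we set
\[
B_\sm=B_1\one_{\{\theta\le1/(4\jb{v_*})\}},\qquad B_\la=B-B_\sm,
\]
and abbreviate $\cK_\sm=\cK_{B_\sm}$, $A_\la=A_{B_\la}$, and so on. Finally, let $S=\cK_{B_1}1$ and $A_0=A_{B_0}$. The bound on $S$ below is the cancellation lemma of \cite{ADVW00}.

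\begin{lemma}\label{lem:op}
Let $B$ be admissible.
\begin{enumerate}
\item $|S|\le CW$ and $A_\la\le CW\jb v^2$.
\item For each $R$ there is $U_R(v,v_*)\geq0$ with $\int U_R\dd v\le C_R\jb{v_*}^q$ such that $|\cL_{B_1}\varphi|\le\|\varphi\|_{C^2}U_R$ whenever $\varphi$ is supported in $V_R$.
\item If $|\partial^\alpha\varphi|\le\jb v^{2-|\alpha|}$ for $|\alpha|\le2$, then
\[
|\cL_B\varphi|\le CW(\jb v^2+\jb{v_*}^2),\qquad|\cL_\sm\varphi|\le CW\jb v^3 .
\]
\item $|\cK_\sm u|\le C[u]W\jb v^{-d-4}$ and $\|Q(u,G)\|_2\le C[u]\|G\|_4$.
\end{enumerate}
The function $U_R$ and the constants depend on $B$ only through $p,q,s,C_B$. The bounds persist if $B_1$ is restricted to an interval of angles, which may depend on $v_*$.
\end{lemma}

\begin{proof}
Put $\mathsf B=\jb r^{-2s}W\theta^{1-d-2s}\one_{\{\theta\le\pi/2\}}$. Since $\jb{v_*}/\jb r$ and $\jb r/\jb{v_*}$ are at most $\sqrt2\jb v$, integration in $\theta$ gives
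\begin{equation}\label{ang}
\begin{gathered}
\int\mathsf B\min(1,\theta^2\jb r^2)\dd\omega\le CW,\\
\int_{\theta>1/(4\jb{v_*})}\mathsf B\dd\omega+\int_{\theta\le1/(4\jb{v_*})}\mathsf B\,\theta^2\jb r^2\dd\omega\le CW\jb v^2 .
\end{gathered}
\end{equation}
Also $|\lambda^dB_1(\lambda r,\theta)-B_1(r,\theta)|\le C\theta^2\mathsf B$, since $\lambda-1\le C\theta^2$. This proves (1).

For fixed $\theta$, we have $|v'-v|=r\sin(\theta/2)$, and the mean of $v'-v$ is $-\sin^2(\theta/2)(v-v_*)$. By Taylor's formula, the mean of $\varphi'-\varphi$ is bounded by
\[
C\theta^2\big(r|\nabla\varphi(v)|+r^2\|\nabla^2\varphi\|_\infty\big).
\]
This gives (3), using \eqref{ang} for $B_1$ and $\jb{v'}^2\le\jb v^2+\jb{v_*}^2$ for $B_0$.

If $\theta\jb r\le1$, then $|v'-v|\le1$. Hence the pointwise bound in (2) holds with
\[
U_R=C\int\mathsf B\min(1,\theta^2\jb r^2)\big(\one_{V_{R+1}}(v)+\one_{V_R}(v')\big)\dd\omega .
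\]
Its integral is estimated by \eqref{dual}, \eqref{ang} and \eqref{W}.

For (4), write
\[
\cK_\sm u=\int\lambda^dB_\sm(\lambda r,\theta)(M_\theta u-u)\dd\omega+u\,\cK_\sm1 .
\]
On the support of $B_\sm$ we have $r\tan(\theta/2)\le\jb v/2$. The symmetry $\mathsf e\mapsto-\mathsf e$ therefore gives $|M_\theta u-u|\le C[u]\theta^2r^2\jb v^{-d-6}$, and the first bound follows from \eqref{ang}. By \eqref{dual},
\[
\int\jb v^2|\cK_\la u|\dd v\le2\int|u|A_\la\,(\jb v^2+\jb{v_*}^2)\dd v .
\]
Combining these estimates with (1) and \eqref{W}, we get $\int\jb v^2|\cK_Bu|\dd v\le C[u]\jb{v_*}^{q+2}$. This proves the second bound.
\end{proof}

A \emph{renormalisation} is a bounded, concave, non-decreasing function $\beta\in C^2([0,\infty))$ with $\beta(0)=0$. Put
\[
\hat\beta(\xi)=\beta(\xi)-\xi\beta'(\xi),\qquad\Gamma(\xi,\xi_1)=\beta(\xi)+\beta'(\xi)(\xi_1-\xi)-\beta(\xi_1)\ge0 .
\]
Both $\hat\beta(\xi)$ and $\xi\beta'(\xi)$ lie in $[0,\beta(\xi)]$. For $\Theta=B_1\one_{\{\theta\ge\delta\}}$ we have the algebraic identity
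\begin{equation}\label{alg}
\beta'(f)Q_\Theta(f,G)=Q_\Theta(\beta(f),G)-\hat\beta(f)\,(\cK_\Theta1)*_vG+\int\Theta G_*'\Gamma(f,f')\dd v_*\dd\omega .
\end{equation}
Following \cite{AV02}, we therefore interpret $\int\varphi\,\beta'(f)Q(f,\bar f)$ as
\begin{equation}\label{R}
\cR_\beta(\varphi)=\int\beta(f)\bar f_*\,\cL_{B_1}\varphi-\int\varphi\big(\hat\beta(f)\,S*_v\bar f+f\beta'(f)\,A_0*_v\bar f\big)+\int\varphi\,\Pi,
\end{equation}
where
\[
\Pi=\beta'(f)Q^+_{B_0}(f,\bar f)+\int B_1\bar f_*'\,\Gamma(f,f')\dd v_*\dd\omega\ge0 .
\]
Integrals without differentials run over all variables of the integrand, with $t\in[0,T]$.

A \emph{test function} is a function $0\le\varphi\in C^1_c([0,T)\times\Do)$ with $\nabla_v^2\varphi$ continuous. We set
\[
\jb{\cT u,\varphi}=-\int u_0\varphi(0)-\int u\,\cT\varphi .
\]
By Lemma~\ref{lem:op}, if $\varphi$ is supported in $\{|v|\le R\}$, the first two integrals in \eqref{R} are bounded in absolute value by
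\begin{equation}\label{Rbd}
C_{\beta,R}\int_0^T\|f_t\|_q\,\sup_x\|\varphi(t,x,\cdot)\|_{C^2}\dd t .
\end{equation}

\begin{definition}\label{def:sol}
Let $0\le f\in L^\infty([0,T];L^1_2)$ be weakly continuous in time with values in $L^1(\Do)$, with constant mass and $f|_{t=0}=f_0$. We call $f$ a \emph{renormalised solution with defect measure} of \eqref{FBE}, or simply a \emph{solution}, if
\begin{equation}\label{sol}
\jb{\cT\beta(f),\varphi}\ge\cR_\beta(\varphi)
\end{equation}
for all renormalisations $\beta$ and test functions $\varphi$. It has \emph{no defect} if equality always holds.
\end{definition}

For $\kappa=\delta_0$ and $B=B_1$, this is the formulation of \cite{AV02}, written for bounded $\beta$ and with the datum included. The weak solutions of \cite{EH25b} have integrable gain and loss terms. By the chain rule along characteristics, they are solutions without defect.

\begin{theorem}\label{thm:ex}
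Let $B$ be admissible and satisfy {\rm(C)} or {\rm(N)}. Let $\kappa$ have a bounded even density, which in case {\rm(N)} is bounded below by a positive constant near the origin. Let $f_0\ge0$ with $\int(1+|x|^2+|v|^2+|\log f_0|)f_0<\infty$. Then \eqref{FBE} has a solution satisfying \eqref{EE} and \eqref{U}, with $C_0$ depending only on $f_0$ and $T$. In case {\rm(C)} it has no defect.
\end{theorem}

The proof is in the appendix.

\subsection{Weak compactness results}
We write $B^n\to B$ if all these kernels are admissible with the same constants, $B^n_i\to B_i$ a.e.\ for $i=0,1$, and $B_0^n\to B_0$ in $L^1_\loc(\R^d\times S^{d-1})$. Theorem~\ref{thm:main} is a special case of the following statement.

\begin{theorem}\label{thm:seq}
Let $B^n\to B$, and let $\kappa^n\to\kappa$ narrowly, all being even probability measures. Let $f^n$ be solutions for $(B^n,\kappa^n)$ satisfying \eqref{U} uniformly, with $f_0^n\to f_0$ in $L^1$. Assume one of the following.
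\begin{enumerate}
\item[(i)] $B$ satisfies {\rm(N)}, and either $\kappa=\delta_0$ or $\kappa$ has a density bounded below by a positive constant near the origin.
\item[(ii)] All $B^n$ satisfy {\rm(C)}, and the $f^n$ have no defect.
\end{enumerate}
Then a subsequence converges in $L^1([0,T]\times\Do)$, and weakly at each time, to a solution $f$ for $(B,\kappa)$ with datum $f_0$. In case {\rm(ii)}, $f$ has no defect and the convergence holds in $C([0,T];L^1)$. For each $t$, the quantities $\|f_t\|_2$, $\cH(f_t)$ and $\int_0^t\cD(f)$ are at most the lower limits of the corresponding quantities for $f^n$.
\end{theorem}

Until the end of Section~\ref{sec:strong} we work under these hypotheses and extract subsequences without relabelling. We write $\bar f^n=\kappa^n*_xf^n$ and $e^n=e(f^n)$, the latter formed with $(B^n,\kappa^n)$.

Fix a renormalisation $\beta_1$ with $\beta_1(\xi)=\xi$ on $[0,1]$, and let $\beta_k(\xi)=k\beta_1(\xi/k)$. By \eqref{U},
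\begin{equation}\label{epsk}
\varepsilon_k:=\sup_{n,t}\int_{\Do}f^n_t\one_{\{f^n_t>k\}}\to0,\qquad\|f_t^n-\beta_k(f_t^n)\|_0\le\varepsilon_k .
\end{equation}

\begin{lemma}\label{lem:weak}
There is a weakly continuous $f$ with constant mass and datum $f_0$ such that $f^n_t\rightharpoonup f_t$ in $L^1(\Do)$ for every $t$.
\end{lemma}

\begin{proof}
By \eqref{U} and the Dunford--Pettis theorem, all $f^n_t$ lie in one weakly compact set. Let $\psi\in C_c^\infty(\Do)$ with $0\le\psi\le1$. Drop $\Pi$ in \eqref{sol}, and use \eqref{Rbd} and \eqref{epsk}. This gives
\[
\int(f^n_{t_2}-f^n_{t_1})\psi\ge-C_{k,\psi}(t_2-t_1)-2\varepsilon_k
\]
for a.e.\ $t_1<t_2$, hence for all $t_1<t_2$ by weak continuity.

Apply this also to $\chi-\psi$, where the cut-off $\chi$ equals one on a large ball containing the support of $\psi$. Mass conservation and tightness make $\int(f^n_{t_2}-f^n_{t_1})\chi$ uniformly small. So the functions $t\mapsto\int f^n_t\psi$ are equicontinuous, and the Arzel\`a--Ascoli theorem applies.
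\end{proof}

\section{Applications of velocity averaging}\label{sec:ave}

We use two known results.

\begin{theorem}[\cite{DLM91}]\label{thm:ave}
Let $h^n$ be bounded in $L^\infty(\R\times\Do)$ and supported in a fixed compact set. Suppose that $\cT h^n=\sum_{|\alpha|\le2}\partial_v^\alpha\mu^n_\alpha$ with uniformly bounded measures $\mu_\alpha^n$. Then $\int h^n\psi\dd v$ is relatively compact in $L^1(\R\times\R^d)$ for each $\psi\in C_c^\infty(\R^d)$.
\end{theorem}

This is the $L^\ell$ averaging lemma with derivatives on the right-hand side, since bounded measures embed in $W^{-1/2,\ell}$ for $\ell>1$ close to one.

\begin{theorem}[\cite{Lio94}, Part I, Theorem IV.1]\label{thm:lions}
If $\Theta\in C_c^\infty((0,\infty)\times(0,\pi))$, then
\[
\|Q^+_\Theta(F,H)\|_{H^{(d-1)/2}(\R^d)}\le C_\Theta\|F\|_{L^2(\R^d)}\|H\|_{L^1(\R^d)} .
\]
\end{theorem}

By Skorokhod's representation, there are random variables $Y^n\to Y$ a.s.\ with laws $\kappa^n$ and $\kappa$. If $u^n\to u$ in $L^\ell$ with $\ell<\infty$, then continuity of translations gives
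\begin{equation}\label{sko}
\mathbb E\,\|u^n(\cdot-Y^n)-u(\cdot-Y)\|_{L^\ell}^\ell\to0,\qquad\kappa^n*_xu^n\to\kappa*_xu\ \text{ in }L^\ell .
\end{equation}

Let $F$ and $f_k$ be the weak limits of $\sqrt{f^n}$ and $\beta_k(f^n)$ in $L^2([0,T]\times\Do)$.

\begin{proposition}\label{prop:ave}
The following hold along a subsequence.
\begin{enumerate}
\item For $\psi\in C_b(\R^d)$, the averages $\int f^n\psi\dd v$ and $\int\beta_k(f^n)\psi\dd v$ converge in $L^1([0,T]\times\R^d)$ to those of $f$ and $f_k$. The same holds after convolution with $\kappa^n$ and $\kappa$. For $\psi=1$, the convergence also holds a.e.
\item Let $(u^n,u)$ be $(\sqrt{f^n},F)$ or $(\beta_k(f^n),f_k)$. For a.e.\ $(t,x)$, we have $u^n\rightharpoonup u$ and $\kappa^n*_xu^n\rightharpoonup\kappa*_xu$ weakly in $L^2(\R^d_v)$.
\item If $|a^n|\le CW$ and $a^n\to a$ in $L^1_\loc(\R^d)$, then $a^n*_v\bar f^n\to a*_v\bar f$ in $L^1([0,T]\times\R^d\times V_R)$ for all $R$.
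\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{sol}, $\cT\beta(f^n)$ is the sum of a distribution obeying \eqref{Rbd} and a non-negative measure. Testing with a fixed cut-off shows that these measures are locally bounded, uniformly in $n$. So Theorem~\ref{thm:ave} applies to $\beta(f^n)$ multiplied by any smooth cut-off. With \eqref{epsk}, tightness and \eqref{sko}, this gives (1).

For each $\varepsilon>0$ there is a renormalisation with $|\sqrt\xi-\beta(\xi)|\le\varepsilon(1+\xi)$. Hence, for both choices of $u^n$ and for $\psi\in C_c^\infty$, the averages $\int u^n\psi\dd v$ converge in $L^1_\loc$. Moreover,
\[
\|u^n\|^2_{L^2_v}\le C\int f^n\dd v,\qquad\|\kappa^n*_xu^n\|^2_{L^2_v}\le C\int\bar f^n\dd v .
\]
By (1) and Vitali's theorem, the averages converge in $L^2$. By \eqref{sko}, so do their convolutions. Extract a subsequence for which they converge a.e.\ for a countable dense set of $\psi$. The displayed bounds then give (2).

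For (3), note that $\int_{V_R}W\dd v\le C_R\jb{v_*}^q$ with $q<2$. The energy bound therefore lets us replace $a^n$ and $a$ by one function in $C_c(\R^d)$, with an arbitrarily small error. For such a function, apply (1) for each $v$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $\Theta$ be bounded and vanish for large $r$, and let $0\le\Theta^n\le\Theta$ with $\Theta^n\to\Theta$ a.e. If $F^n\rightharpoonup F$ and $H^n\rightharpoonup H$ in $L^2(\R^d)$, then
\begin{gather*}
Q^+_{\Theta^n}(F^n,H^n)\to Q^+_\Theta(F,H)\quad\text{in }L^1_\loc,\\
A_{\Theta^n}*H^n\to A_\Theta*H\quad\text{locally uniformly}.
\end{gather*}
\end{lemma}

\begin{proof}
The second claim holds because $A_{\Theta^n}\to A_\Theta$ in $L^2$, and bounded translates of $A_\Theta$ form a relatively compact subset of $L^2$.

For the first claim we may cut off $F^n$ and $H^n$ outside a large ball, because $|v'-v|$ and $|v_*'-v|$ are at most $r$. The bound
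\[
\|Q^+_\Theta(F,H)\|_{L^1}\le\|\Theta\|_{L^1(\R^d\times S^{d-1})}\|F\|_{L^2}\|H\|_{L^2}
\]
then reduces us to a fixed kernel as in Theorem~\ref{thm:lions}. That theorem gives compactness. The limit is identified from the weak formulation, since $F^n\otimes H^n\rightharpoonup F\otimes H$ in $L^2(\Do)$.
\end{proof}

\section{Strong convergence results}\label{sec:strong}

\subsection{Kernels without cut-off}
The idea of combining entropy dissipation with the smoothing of the gain term is due to Lions \cite{Lio98}.

\begin{proposition}\label{prop:N}
In case {\rm(i)} of Theorem~\ref{thm:seq}, $f^n\to f$ in $L^1([0,T]\times\Do)$.
\end{proposition}

\begin{proof}
Put $F^n=\sqrt{f^n}$, $H^n=\kappa^n*_xF^n$ and $H=\kappa*_xF$. Since $(\sqrt a-\sqrt b)^2\le\cE(a,b)$, Jensen's inequality for $\kappa^n$ gives
\begin{equation}\label{jensen}
\int B^n\big((F^n)'(H^n)_*'-F^nH^n_*\big)^2\dd v_*\dd\omega\le e^n .
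\end{equation}
For a.e.\ $(t,x)$ the following three statements hold.
\begin{itemize}
\item The pointwise conclusions of Proposition~\ref{prop:ave} hold.
\item If $H(t,x,\cdot)=0$, then $F(t,x,\cdot)=0$. This is clear for $\kappa=\delta_0$, and otherwise follows from the Lebesgue density theorem.
\item By Fatou's lemma, along a subsequence depending on $(t,x)$,
\begin{equation}\label{pt}
\sup_n\int\big(e^n+(|v|^2+|\log f^n|)f^n\big)\dd v<\infty .
\end{equation}
\end{itemize}
Fix such a point and such a subsequence. We claim that $F^n\to F$ in $L^1_\loc(\R^d_v)$.

If $H=0$, then $0\le F^n\rightharpoonup0$ and the claim follows. Otherwise, take any $R$ with $c:=\frac12\int_{V_R}H>0$. Given $\Lambda>0$, let $a_j=\int\min(B,j)\dd\omega$ and
\[
\Theta=\min(B,j)\min(1,\Lambda/a_j)\one_{\{r\le2R\}},\qquad\Theta^n=\min(\Theta,B^n).
\]
By (N), $A_\Theta\uparrow\Lambda\one_{\{r\le2R\}}$ as $j\to\infty$. We may thus fix $j$ so that $A_\Theta*H\ge c\Lambda$ on $V_R$. The Cauchy--Schwarz inequality, \eqref{jensen} and \eqref{pt} give
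\[
\big\|F^n\,(A_{\Theta^n}*H^n)-Q^+_{\Theta^n}(F^n,H^n)\big\|^2_{L^2_v}\le\|A_\Theta\|_{L^1}\int e^n\dd v\le C\Lambda .
\]
By Lemma~\ref{lem:gain},
\[
\limsup_n\Big\|F^n-\frac{Q^+_\Theta(F,H)}{A_\Theta*H}\Big\|_{L^1(V_R)}\le C\Lambda^{-1/2},
\]
with $C$ independent of $\Lambda$. Hence $F^n$ is a Cauchy sequence in $L^1(V_R)$, which proves the claim.

By \eqref{pt}, the functions $(F^n)^2$ are uniformly integrable and tight in $v$. Therefore
\[
\int F^2\dd v=\lim_n\int f^n\dd v=\int f\dd v .
\]
The identity between the outer terms does not involve the subsequence, and holds for a.e.\ $(t,x)$. Integrating it gives $\|F^n\|_{L^2}\to\|F\|_{L^2}$ on $[0,T]\times\Do$. So $F^n\to F$ strongly in $L^2$, and $f^n\to F^2=f$ in $L^1$.
\end{proof}

\subsection{Kernels with cut-off}
Here we follow the scheme of \cite{DL89,Lio94}.

\begin{proposition}\label{prop:C}
In case {\rm(ii)} of Theorem~\ref{thm:seq}, $f^n\to f$ in $C([0,T];L^1)$, and $f$ is a solution without defect.
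\end{proposition}

\begin{proof}
Let $L^n=A_{B^n}*_v\bar f^n$ and $P^n=Q^+_{B^n}(f^n,\bar f^n)$, and define $L$ and $P$ likewise from $B$ and $f$. Below, $L^1_\loc$ refers to compact subsets of $[0,T]\times\Do$. By Proposition~\ref{prop:ave}(3), $L^n\to L$ in $L^1_\loc$.

\emph{Step 1: the gain term.} Put $\Theta_j=\min(B,j)\one_{\{r\le j\}}$ and $\Theta_j^n=\min(\Theta_j,B^n)$. For a.e.\ $(t,x)$,
\begin{equation}\label{Qj}
Q^+_{\Theta^n_j}(f^n,\bar f^n)\to Q^+_{\Theta_j}(f,\bar f)\quad\text{in }L^1_\loc(\R^d_v).
\end{equation}
Indeed, by Proposition~\ref{prop:ave}(2), Lemma~\ref{lem:gain} gives this with $\beta_k(f^n)$ and $f_k$ in place of $f^n$ and $f$. The operators $Q^+_{\Theta^n_j}$ are uniformly bounded from $L^1_v\times L^1_v$ to $L^1_v$. So the truncation error vanishes as $n\to\infty$ and then $k\to\infty$, by Proposition~\ref{prop:ave}(1) and \eqref{epsk}. Along a subsequence, \eqref{Qj} holds pointwise a.e.\ for all $j$, and hence
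\begin{equation}\label{liminfP}
\liminf_nP^n\ge P\quad\text{a.e.}
\end{equation}

Arkeryd's inequality $a\le Nb+\cE(a,b)/\log N$, valid for $N>1$, gives for every kernel $0\le\Theta\le B^n$
\[
\beta_k'(f^n)Q^+_\Theta(f^n,\bar f^n)\le C_kN\,A_\Theta*_v\bar f^n+e^n/\log N .
\]
Taking $\Theta=B^n$ shows that $\beta_k'(f^n)P^n$ is locally uniformly integrable. Let $P_k$ be its weak limit. Taking $\Theta=B^n-\Theta_j^n$ shows that the contribution of this kernel vanishes in $L^1_\loc$ as $n\to\infty$ and then $j\to\infty$. Since $\beta_k'\le1$, Egorov's theorem and \eqref{Qj} yield $P_k\le P$.

\emph{Step 2: lower bound.} Write $u^\sharp(t,x,v)=u(t,x+tv,v)$, and define $\cI_L$ by
\[
\cI_L[u_0,h]^\sharp(t)=u_0\,e^{-\int_0^tL^\sharp}+\int_0^te^{-\int_\tau^tL^\sharp}h^\sharp(\tau)\dd\tau .
\]
Since $f^n$ has no defect,
\begin{equation}\label{lin}
(\cT+L^n)\beta_k(f^n)=\beta_k'(f^n)P^n+\hat\beta_k(f^n)L^n .
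\end{equation}
Solve this equation along characteristics, drop the last term, and let $k\to\infty$. We obtain $f^n\ge\cI_{L^n}[f_0^n,P^n]$, first for a.e.\ $t$, and then for every $t$ by weak continuity and Fatou's lemma.

We may assume that, for a.e.\ $(x,v)$, $f_0^n\to f_0$ and $L^{n\sharp}\to L^\sharp$ in $L^1(0,T)$. Let $\underline f=\cI_L[f_0,P]$. By \eqref{liminfP} and Fatou's lemma, whenever $t_n\to t$,
\begin{equation}\label{low}
\liminf_nf^{n\sharp}(t_n)\ge\underline f^\sharp(t)\quad\text{a.e. in }\Do .
\end{equation}
In particular, $\int\underline f_t\le\int f_0$ for all $t$. Taking $t=T$ shows that $P^\sharp\in L^1(0,T)$ for a.e.\ $(x,v)$, so $\underline f^\sharp$ is absolutely continuous in $t$.

\emph{Step 3: upper bound.} Let $w_k$ be the weak limit of $\hat\beta_k(f^n)$. Then $0\le w_k\le f_k\le f$. By \eqref{epsk}, $w_k\to0$ and $f_k\to f$ in $L^1$, hence a.e.\ along a subsequence. Passing to the limit in \eqref{lin} gives
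\[
f_k=\cI_L[\beta_k(f_0),P_k+w_kL]\le\underline f+\cI_L[0,w_kL].
\]
The equality shows that $f_k^\sharp(t)e^{\int_0^tL^\sharp}$ is non-decreasing. Thus, for a.e.\ $(t,x,v)$ and a.e.\ $\tau<t$,
\[
w_k^\sharp(\tau)\le e^{\int_0^TL^\sharp}f^\sharp(t)<\infty .
\]
Dominated convergence gives $\cI_L[0,w_kL]\to0$ a.e., so $f\le\underline f$. Comparing masses, we find $f=\underline f$ a.e. This holds at every time, since $\underline f^\sharp$ is pointwise continuous and $f$ is weakly continuous.

Now \eqref{low}, convergence of the masses and Scheff\'e's lemma give $f^n_{t_n}\to f_t$ in $L^1$ whenever $t_n\to t$. This implies that $f\in C([0,T];L^1)$ and that the convergence is uniform in time.

Finally, $\partial_tf^\sharp=(P-fL)^\sharp$ on a.e.\ characteristic. The chain rule gives $\cT\beta(f)=\beta'(f)(P-fL)$ for every renormalisation, and also for $\beta(\xi)=\log(1+\xi)$. The loss term is locally integrable, so integration along characteristics shows that the non-negative gain term is too.
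\end{proof}

\subsection{The limit equation}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
In both cases $f^n\to f$ in $L^1$. By \eqref{sko} and the energy bound, $\bar f^n\to\bar f$ in $L^1([0,T];L^1_q)$. We may assume that both sequences converge a.e.

In case (i) it remains to pass to the limit in \eqref{sol}. The left-hand side converges. In the first two integrals of \eqref{R}, we may replace $\bar f^n$ by $\bar f$, by the estimate leading to \eqref{Rbd}. The functions $\cL_{B_1^n}\varphi$, $S^n$ and $A_0^n$ converge a.e.\ along a subsequence. By Lemma~\ref{lem:op} they are dominated by multiples of $U_R$, $W$ and $W$, respectively. Hence these two integrals converge. The integrands in $\Pi$ are non-negative and converge a.e., so Fatou's lemma gives \eqref{sol} for $f$.

Lower semicontinuity of the energy and entropy follows from Lemma~\ref{lem:weak}, convexity and the moment bounds. For the dissipation, write the integral against $\kappa^n$ as an expectation over $Y^n$. By \eqref{sko}, along a subsequence, $f^n(t,x-Y^n,v)\to f(t,x-Y,v)$ a.e.\ on the product space. Since $\cE$ is non-negative and lower semicontinuous, Fatou's lemma applies again.
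\end{proof}

Theorem~\ref{thm:main} follows by taking $\kappa=\delta_0$. Convergence in $L^\ell([0,T];L^1)$ follows from the case $\ell=1$, because the masses are bounded.

\section{Quantitative convergence results}\label{sec:rate}

\subsection{Stability}
We compare an arbitrary solution with a regular approximate solution.

\begin{proposition}\label{prop:stab}
Let $B$ be admissible and $\kappa$ an even probability measure. Let $f$ be a solution of \eqref{FBE} satisfying the energy inequality. Let $g$ be regular, with
\[
\res:=\cT g-Q(g,\bar g)\in L^1([0,T];L^1_2).
\]
Then, with $C$ independent of $\kappa$, for all $t\in[0,T]$,
\[
\|f_t-g_t\|_2\le e^{C[g]t}\Big(\|f_0-g_0\|_2+3\int_0^t\|\res_\tau\|_2\dd\tau\Big).
\]
\end{proposition}

\begin{proof}
Put $m=\min(f,g)$ and $h=|f-g|=f+g-2m$.

\emph{Step 1: renormalisation relative to $g$.} Let $0\le\zeta\in C_c^\infty((0,\varepsilon))$ have integral one. For $a\ge0$, the function
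\[
\beta^a(\xi)=\int\min(\xi,a+y)\zeta(y)\dd y
\]
is a renormalisation. For $\xi_1,\xi_2\ge0$, define
\[
\eta(\xi_1,\xi_2)=\int\beta^a(\xi_1)\zeta(a-\xi_2)\dd a=\int\min(\xi_1,\xi_2+y)(\zeta*\zeta)(y)\dd y .
\]
This function is jointly concave. Its partial derivatives satisfy $\eta_1,\eta_2\ge0$ and $\eta_1+\eta_2=1$. From now on $\eta$, $\eta_1$ and $\eta_2$ are evaluated at $(f,g)$. The last formula gives
\begin{equation}\label{eta}
m\le\eta\le m+2\varepsilon,\qquad E:=\eta-\eta_1f-\eta_2g\in[0,2\varepsilon].
\end{equation}

Let $\varphi$ be a test function and $B^\delta=B_0+B_1\one_{\{\theta\ge\delta\}}$. Apply \eqref{sol} to $\beta^a$ with the test function $\varphi\,\zeta(a-g)$. Use \eqref{alg} for the angles $\theta\ge\delta$, and drop the non-negative $\Gamma$-term for $\theta<\delta$. Then integrate over $a$, which ranges over a bounded interval.

The remaining contributions of the angles $\theta<\delta$ vanish as $\delta\to0$, by Lemma~\ref{lem:op}(1),(2) and dominated convergence. Differentiating $\zeta(a-g)$ produces the term $\int\varphi\,\eta_2\cT g$. By Lemma~\ref{lem:op}(4) and dominated convergence, $Q_{B^\delta}(g,\bar g)\to Q(g,\bar g)$ in $L^1$. Thus, for fixed $\varepsilon$,
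\begin{equation}\label{step1}
\jb{\cT\eta,\varphi}\ge\int\varphi\big(\eta_1\bar f_*\,\cK_{B^\delta}f+\eta_2\bar g_*\,\cK_{B^\delta}g\big)-\int\varphi|\res|-o_\delta(1).
\end{equation}

\emph{Step 2: small and large angles.} For each $v_*$, split $B^\delta=B^\delta_\sm+B^\delta_\la$ at the angle $1/(4\jb{v_*})$ as before, with $B_0$ included in the second part. Denote the corresponding operators by $\cK^\delta_\sm$, $\cK^\delta_\la$, and so on.

By concavity, for any velocity $w$,
\[
\eta_1(v)f(w)+\eta_2(v)g(w)\ge\eta(w)-E(v),
\]
with equality for $w=v$. The operator $\cK^+$ preserves positivity, so Lemma~\ref{lem:op}(1) gives
\[
\eta_1\cK^\delta_\sm f+\eta_2\cK^\delta_\sm g\ge\cK^\delta_\sm\eta-E\,\cK^\delta_\sm1\ge\cK^\delta_\sm\eta-C\varepsilon W .
\]
Since $|\bar f-\bar g|\le\bar h$, Lemma~\ref{lem:op}(4) yields
\begin{equation}\label{small}
\eta_1\bar f_*\cK^\delta_\sm f+\eta_2\bar g_*\cK^\delta_\sm g\ge\bar f_*\cK^\delta_\sm\eta-C\varepsilon W\bar f_*-C[g]W\jb v^{-d-4}\bar h_* .
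\end{equation}

For the large angles we treat gain and loss separately. Since $f,g\ge m$ and $\eta_1+\eta_2=1$, the two gain terms together are at least $\bar m_*\cK^{\delta,+}_\la m$. Since $f,g\le m+h$, \eqref{eta} shows that the two loss terms together are at most $(m+2\varepsilon)A^\delta_\la(\bar m+\bar h)_*$. Using $m\le g$ and Lemma~\ref{lem:op}(1), we obtain
\begin{equation}\label{large}
\begin{aligned}
\eta_1\bar f_*\cK^\delta_\la f+\eta_2\bar g_*\cK^\delta_\la g\ge{}&\bar m_*\cK^\delta_\la m-C\varepsilon W\jb v^2(\bar f+\bar g)_*\\
&-C[g]W\jb v^{-d-4}\bar h_* .
\end{aligned}
\end{equation}

Insert \eqref{small} and \eqref{large} in \eqref{step1}, and move $\cK$ onto $\varphi$ by \eqref{dual}. Let $\delta\to0$ and then $\varepsilon\to0$. Dominated convergence applies, by Lemma~\ref{lem:op}(2) for the small angles and by Lemma~\ref{lem:op}(1) and $m\le g$ for the large ones. Since $\cL_B=\cL_\sm+\cL_\la$, the result is
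\begin{equation}\label{super}
\begin{aligned}
\jb{\cT m,\varphi}\ge{}&\int m\,\bar m_*\,\cL_B\varphi+\int m\,(\bar f-\bar m)_*\,\cL_\sm\varphi\\
&-C[g]\int\varphi\,W\jb v^{-d-4}\bar h_*-\int\varphi|\res| .
\end{aligned}
\end{equation}

\emph{Step 3: testing with the energy.} Let $\phi=\jb v^2$. Take $\varphi=\vartheta(t)\chi(x/R)\chi(v/R)\phi(v)$ with a standard cut-off $\chi$, and let $R\to\infty$. All terms in \eqref{super} converge, by Lemma~\ref{lem:op}(3), \eqref{W} and $m\le g\in C([0,T];L^1_4)$.

Conservation of energy in a collision gives $\cL_B\phi(v,v_*)=-\cL_B\phi(v_*,v)$. Since $\kappa$ is even,
\begin{equation}\label{cancel}
\int m(t,x,v)\,m(t,x-y,v_*)\,\cL_B\phi(v,v_*)\,\kappa(\mathrm dy)\dd x\dd v\dd v_*=0 .
\end{equation}
Moreover, $0\le\bar f-\bar m\le\bar h$ and $m|\cL_\sm\phi|\le C[g]W\jb v^{-d-3}$. By \eqref{W}, the second and third terms on the right of \eqref{super} are therefore bounded by $C[g]\int\vartheta\|h\|_q\dd t$. Letting $\vartheta$ approach $\one_{[0,t]}$, we find for a.e.\ $t$
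\[
\|m_t\|_2\ge\|m_0\|_2-\int_0^t\big(C[g]\|h_\tau\|_2+\|\res_\tau\|_2\big)\dd\tau .
\]
Testing the equation for $g$ in the same way, and using \eqref{cancel} for $g$, gives
\[
\|g_t\|_2\le\|g_0\|_2+\int_0^t\|\res_\tau\|_2\dd\tau .
\]
Since $\|h\|_2=\|f\|_2+\|g\|_2-2\|m\|_2$, the energy inequality for $f$ yields
\[
\|h_t\|_2\le\|h_0\|_2+\int_0^t\big(C[g]\|h_\tau\|_2+3\|\res_\tau\|_2\big)\dd\tau .
\]
Gr\"onwall's lemma proves the claim for a.e.\ $t$. Weak continuity and lower semicontinuity of the norm extend it to all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}, parts {\rm(1)} and {\rm(2)}]
If $\cT g=Q(g,g)$, then $\res=Q(g,g-\bar g)$. By Lemma~\ref{lem:op}(4), $\|\res\|_2\le C[g]\|g-\bar g\|_4$, which gives \eqref{rate}. Since $\kappa$ is even,
\[
\bar g-g=\frac12\int\big(g(\cdot+y)+g(\cdot-y)-2g\big)\,\kappa(\mathrm dy).
\]
Hence $\|g-\bar g\|_4\le\frac12\|\nabla_x^2g\|_4\int|y|^2\kappa(\mathrm dy)$, which proves (2).
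\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:rate}, part {\rm(3)}]
Consider the travelling Maxwellian
\[
g(t,x,v)=\exp\big(-|x-(1+t)v|^2-|v|^2\big).
\]
It is regular, and $\cT g=0=Q(g,g)$ for every admissible $B$. For the kernels \eqref{kappa}, Taylor's formula gives, with some $a>0$,
\[
\bar g-g=a\sigma\Delta_xg+o(\sigma)\quad\text{in }C([0,T];L^1_4).
\]

We first check that $z:=aQ(g_0,\Delta_xg_0)$ is not zero. We have $\Delta_xg_0=\psi g_0$, where $\psi=4|x-v|^2-2d$ is a collision invariant for each $x$. The pre-post-collisional change of variables, applied first to angular truncations of $B$, gives
\[
\int Q(g_0,\psi g_0)\,\psi\dd v=\frac12\int B\,g_0(g_0)_*(\psi'-\psi)^2\dd v\dd v_*\dd\omega>0 .
\]
So $\nu:=\|z\|_2>0$.

Choose $u\in C_c^\infty(\Do)$ with $\|u-z\|_2\le\nu/10$, and set $\tilde g=g+\sigma tu$. For small $\sigma$ this function is non-negative and regular, with $[\tilde g]$ bounded uniformly. By bilinearity and Lemma~\ref{lem:op}(4),
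\[
\cT\tilde g-Q(\tilde g,\kappa^\sigma*_x\tilde g)=\sigma(u-z)+O(\sigma t)+o(\sigma)\quad\text{in }L^1_2 .
\]
Proposition~\ref{prop:stab}, applied to $f^\sigma$ and $\tilde g$, now gives
\[
\limsup_{\sigma\to0}\sigma^{-1}\|f^\sigma_t-\tilde g_t\|_2\le3te^{Ct}\Big(\frac\nu{10}+Ct\Big).
\]
On the other hand, $\|\tilde g_t-g_t\|_2\ge\frac9{10}\nu\sigma t$. The triangle inequality proves the claim with $c=\nu/2$ and $t_0$ small.
\end{proof}

\appendix
\section{Solvability results}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $0\le\chi\le1$ be smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$. Define
\begin{gather*}
B_1^n=B_1\,\chi(r/n)(1-\chi(nr))\one_{\{\theta\ge1/n\}},\qquad B_0^n=\min(B_0,n)\one_{\{r\le n,\ \theta\le\pi-1/n\}},\\
f_0^n=\min(f_0,n)+n^{-1}e^{-|x|^2-|v|^2}.
\end{gather*}
Then $B^n\to B$. By dominated convergence, $f_0^n\to f_0$ in $L^1((1+|x|^2+|v|^2)\dd x\dd v)$ and $\cH(f_0^n)\to\cH(f_0)$.

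Fix $n$. The functions $A_{B^n}$ and $\cK^+_{B^n}1$ are bounded, and $\int\bar f\dd v\le\|\kappa\|_\infty\|f\|_0$. So the gain and loss terms are bounded bilinear maps on $L^1$. On sets of bounded mass, they obey linear bounds in $L^\infty$ and in $L^1((1+|x|^2+|v|^2)\dd x\dd v)$.

Consequently, the map
\[
f\mapsto\cI_{A_{B^n}*_v\bar f}\big[f_0^n,\,Q^+_{B^n}(f,\bar f)\big]
\]
is a contraction on a bounded set of non-negative functions in $C([0,\tau];L^1)$, with $\tau$ depending only on $n$, $\kappa$ and the mass. Its fixed point $f^n$ is bounded and has finite second moments. It conserves mass and energy, because $\kappa$ is even, and therefore extends to $[0,T]$. By the chain rule and \eqref{alg}, it is a solution without defect.

The collision frequency is bounded, so $f^{n\sharp}_t\ge e^{-C_nt}f_0^n$. Hence $|\log f^n|\le C_n(1+|x|^2+|v|^2)$. This justifies multiplying the equation by $\log f^n$ and symmetrising, which gives
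\[
\cH(f^n_t)+\int_0^t\cD(f^n_\tau)\dd\tau=\cH(f_0^n).
\]
We also have $\frac{\mathrm d}{\mathrm dt}\int|x|^2f^n=2\int x\cdot v\,f^n$, and the elementary inequality
\[
\int f|\log f|\le\cH(f)+2\int(|x|^2+|v|^2)f+C_d .
\]
Together these give \eqref{U}, with a constant depending only on $f_0$ and $T$.

Theorem~\ref{thm:seq}, applied with $\kappa^n=\kappa$, provides a solution for $(B,\kappa)$, without defect in case (C). Lower semicontinuity gives \eqref{EE} and the moment bounds, and \eqref{U} follows from the last inequality.
\end{proof}

\begin{thebibliography}{HJKLP26}

\bibitem[AC90]{AC90} L.~Arkeryd and C.~Cercignani, \emph{Global existence in $L^1$ for the Enskog equation and convergence of the solutions to solutions of the Boltzmann equation}, J. Stat. Phys. 59 (1990), 845--867.

\bibitem[ADVW00]{ADVW00} R.~Alexandre, L.~Desvillettes, C.~Villani and B.~Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.

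\bibitem[AV02]{AV02} R.~Alexandre and C.~Villani, \emph{On the Boltzmann equation for long-range interactions}, Comm. Pure Appl. Math. 55 (2002), 30--70.

\bibitem[DGH25]{DGH25} M.~H.~Duong, B.~Golubkov and Z.~He, \emph{On a fuzzy Landau equation: Part III. The grazing collision limit}, arXiv:2512.04713.

\bibitem[DL89]{DL89} R.~J.~DiPerna and P.-L.~Lions, \emph{On the Cauchy problem for Boltzmann equations: global existence and weak stability}, Ann. of Math. 130 (1989), 321--366.

\bibitem[DLM91]{DLM91} R.~J.~DiPerna, P.-L.~Lions and Y.~Meyer, \emph{$L^p$ regularity of velocity averages}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 271--287.

\bibitem[DS26]{DS26} D.~Deng and S.~Sakamoto, \emph{Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff Boltzmann equation}, arXiv:2602.15601.

\bibitem[EH25]{EH25} M.~Erbar and Z.~He, \emph{A variational approach to a fuzzy Boltzmann equation}, 2025.

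\bibitem[EH25b]{EH25b} M.~Erbar and Z.~He, \emph{Passing to the limit in fuzzy Boltzmann equations}, arXiv:2505.05838.

\bibitem[HJKLP26]{HJKLP26} L.~He, J.-C.~Jiang, J.-I.~Kim, D.~Lee and S.~Park, \emph{A kinetic concentration criterion for large-data Boltzmann dynamics}, arXiv:2610.12093.

\bibitem[Lio94]{Lio94} P.-L.~Lions, \emph{Compactness in Boltzmann's equation via Fourier integral operators and applications. I, II}, J. Math. Kyoto Univ. 34 (1994), 391--427 and 429--461.

\bibitem[Lio98]{Lio98} P.-L.~Lions, \emph{R\'egularit\'e et compacit\'e pour des noyaux de collision de Boltzmann sans troncature angulaire}, C. R. Acad. Sci. Paris S\'er. I 326 (1998), 37--41.

\bibitem[LM12]{LM12} X.~Lu and C.~Mouhot, \emph{On measure solutions of the Boltzmann equation, part I: moment production and stability estimates}, J. Differential Equations 252 (2012), 3305--3363.

\bibitem[LN26]{LN26} Y.-L.~Luo and J.-X.~Nie, \emph{Global renormalized solutions for hard potential non-cutoff Boltzmann equation without defect measure}, arXiv:2602.12511.

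\bibitem[Wan26]{Wan26} W.~Wang, \emph{Weak-strong uniqueness for the Landau equation}, arXiv:2611.27178.

\end{thebibliography}
\end{document}
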